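\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vspan}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[SKT nilmanifolds are at most $2$-step]{A short proof that SKT nilmanifolds are at most $2$-step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Arroyo and Nicolini that a nilmanifold with an invariant SKT structure is at most $2$-step nilpotent. The metric enters in a single trace computation on an abelian ideal, and the rest is an induction based on the Leibniz rule. The same proof applies to invariant metrics with $i\partial\bar\partial\omega\le 0$.
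\end{abstract}

\maketitle

\section{Introduction}

A Hermitian manifold $(M,J,g)$ with fundamental form $\omega$ is called \emph{strong K\"ahler with torsion} (SKT), or \emph{pluriclosed}, if $\partial\bar\partial\omega=0$. This amounts to saying that the torsion $3$-form of its Bismut connection is closed (\cite{Bis89}). In this note $M=\Gamma\backslash N$ is a nilmanifold, that is, the quotient of a simply-connected nilpotent Lie group by a co-compact lattice, and $(J,g)$ is \emph{invariant}, meaning that it lifts to a left-invariant structure on $N$.

The six-dimensional SKT nilmanifolds were classified in \cite{FPS04}, and none of them has step greater than two. The same bound was stated for all dimensions in \cite{EFV12}, but the argument was later found to be incomplete (see \cite{FV19}). After the case of abelian complex structures had been settled in \cite{FTV21}, Arroyo and Nicolini proved the general statement.

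\begin{theorem}[{\cite[Theorem 1.2]{AN22}}]\label{main}
If a nilmanifold $\Gamma\backslash N$ carries an invariant SKT structure, then either it is a torus or $N$ is $2$-step nilpotent.
\end{theorem}

This result underlies the work on balanced and SKT metrics in \cite{FV16} and on the pluriclosed flow on nilmanifolds in \cite{AL19,FSV26}. The only complete proof we know of is the one in \cite{AN22}, and our purpose is to give a simpler one.

The proof in \cite{AN22} is an induction along a $J$-invariant ideal of codimension two in the Lie algebra $\ggo$ of $N$. It uses the SKT equation in three separate computations: the $J$-invariance of the center, quoted from \cite[Proposition 3.1]{EFV12}; a description of the center in the $2$-step case by the equation $[Y,JY]=0$ (\cite[Lemma 3.5]{AN22}); and a trace identity (\cite[Lemma 4.2]{AN22}). It ends with a two-stage analysis of the common kernel of two derivations in block form (\cite[Lemmas 4.5 and 4.6]{AN22}). Here and below, the numbering is that of the arXiv version of \cite{AN22}.

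We work instead with the ideal
\[
\ngo=[\ggo,\ggo]+J[\ggo,\ggo],
\]
and prove by induction that it is central. With this inductive statement, the $J$-invariance of the center is no longer an input, and a single computation with the metric suffices (Proposition \ref{abelian}). With this ideal, the analysis of the two derivations is replaced by one identity,
\[
0=D^2[X,JX]=2[DX,JDX],
\]
valid for a suitable inner derivation $D$.

Several ingredients come from earlier work. The ideal $\ngo$ and the fact that it is proper are due to Salamon \cite{Sal01}. The ideas of passing to a $J$-invariant ideal and of detecting central vectors by $[Y,JY]=0$ are taken from \cite{AN22}, and Proposition \ref{abelian} is a variant of \cite[Lemma 4.2]{AN22}, proved by the same trace. Testing on a vector lying as deep as possible in the descending central series is a standard device, used for SKT metrics in \cite{EFV12}. We include proofs of everything that we use.

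Section \ref{prelim} fixes the notation and proves Salamon's lemma. Section \ref{sec-abelian} contains the computation with the metric, and Theorem \ref{main} is proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{prelim}

All Lie algebras are real and finite-dimensional, and $\zg(\ggo)$ denotes the center of $\ggo$.

\subsection{Complex structures on nilpotent Lie algebras}

A \emph{complex structure} on $\ggo$ is a linear map $J$ with $J^2=-\operatorname{Id}$ and
\begin{equation}\label{integ}
[JX,JY]=[X,Y]+J[JX,Y]+J[X,JY],\qquad X,Y\in\ggo.
\end{equation}
We write
\[
\ggo_0=\ggo,\qquad \ggo_{k+1}=[\ggo,\ggo_k],\qquad \ggo_k(J)=\ggo_k+J\ggo_k .
\]
Thus $\ggo$ is nilpotent if $\ggo_k=0$ for some $k$, and at most $2$-step nilpotent if $\ggo_1\subseteq\zg(\ggo)$. The subspace $\ggo_1(J)$ is $J$-invariant, and it is an ideal because it contains $[\ggo,\ggo]$.

\begin{lemma}[{\cite[Corollary 1.4]{Sal01}}]\label{proper}
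If $\ggo\neq0$ is nilpotent, then $\ggo_1(J)\neq\ggo$.
\end{lemma}

\begin{proof}
Suppose that $\ggo_1(J)=\ggo$, and let $k$ be the largest index with $\ggo_k(J)=\ggo$. Then $\ggo_1$ is spanned by the brackets $[X,Y]$, $[JX,Y]$, $[X,JY]$ and $[JX,JY]$ with $X,Y\in\ggo_k$. The first three lie in $\ggo_{k+1}$, so the fourth lies in $\ggo_{k+1}(J)$ by \eqref{integ}. Hence $\ggo=\ggo_1(J)\subseteq\ggo_{k+1}(J)$, contrary to the choice of $k$.
\end{proof}

\subsection{SKT Lie algebras}

An invariant Hermitian structure on $\Gamma\backslash N$ is the same as a complex structure $J$ on the Lie algebra $\ggo$ of $N$, together with an inner product $\ip$ for which $J$ is orthogonal. Put $\omega=\la J\cdot,\cdot\ra$ and $c=d\omega(J\cdot,J\cdot,J\cdot)$. Then $c=i(\partial-\bar\partial)\omega$, so that $dc=-2i\partial\bar\partial\omega$. In terms of the bracket,
\begin{gather}
c(X,Y,Z)=-\la[JX,JY],Z\ra-\la[JY,JZ],X\ra-\la[JZ,JX],Y\ra,\label{c}\\
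dc(X_1,\dots,X_4)=\sum_{r<s}(-1)^{r+s}c([X_r,X_s],X_1,\dots,\widehat{X_r},\dots,\widehat{X_s},\dots,X_4).\label{dc}
\end{gather}
We call $(\ggo,J,\ip)$ an \emph{SKT Lie algebra} if $dc=0$. When their arguments lie in a $J$-invariant subalgebra, \eqref{c} and \eqref{dc} involve only vectors of that subalgebra. Therefore every $J$-invariant subalgebra of an SKT Lie algebra is SKT.

\section{Abelian ideals of SKT Lie algebras}\label{sec-abelian}

The following proposition is the only place where we compute with the metric.

\begin{proposition}\label{abelian}
Let $(\ggo,J,\ip)$ be a nilpotent SKT Lie algebra. If $\ag$ is a $J$-invariant abelian ideal such that $[\ggo_1(J),\ag]=0$, then $\ag\subseteq\zg(\ggo)$.
\end{proposition}

\begin{proof}
For $U\in\ggo$, let $A_U$ be the restriction of $\ad(U)$ to $\ag$. These maps are nilpotent, and they commute because $[\ggo_1,\ag]=0$. On $\ag$, equation \eqref{integ} reads $JA_UJ=A_{JU}J-JA_{JU}-A_U$. Multiplying by $A_U$ and taking traces, we get
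\begin{equation}\label{trace}
\tr(JA_UJA_U)=\tr(J[A_U,A_{JU}])-\tr(A_U^2)=0.
\end{equation}

Now let $X\in\ggo$ and $Y\in\ag$. By \eqref{dc},
\begin{align*}
dc(X,JX,Y,JY)={}&-c([X,JX],Y,JY)-c([Y,JY],X,JX)\\
&+\sum_{U\in\{X,JX\}}\ \sum_{W\in\{Y,JY\}}c([U,W],JU,JW).
\end{align*}
The first term vanishes by \eqref{c}, since $J[X,JX]$, $Y$ and $JY$ commute with each other. The second vanishes since $[Y,JY]=0$. In the remaining terms, $W$ and $JA_UW$ lie in $\ag$ and hence commute, so \eqref{c} gives
\begin{align*}
c(A_UW,JU,JW)&=\la[JA_UW,U],JW\ra-\la[U,W],A_UW\ra\\
&=\la JA_UJA_UW,W\ra-|A_UW|^2 .
\end{align*}
Let $Y$ run over an orthonormal basis of $\ag$; then $JY$ runs over one as well. Summing and using \eqref{trace}, we obtain
\begin{equation}\label{sum}
0=\sum_Y dc(X,JX,Y,JY)=-2\left(|A_X|^2+|A_{JX}|^2\right),
\end{equation}
where $|A|^2=\tr(A^tA)$. Thus $A_X=0$ for every $X\in\ggo$.
\end{proof}

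\begin{corollary}\label{test}
Let $(\ngo,J,\ip)$ be an SKT Lie algebra with $\ngo_1(J)\subseteq\zg(\ngo)$. If $Y\in\ngo$ and $[Y,JY]=0$, then $Y,JY\in\zg(\ngo)$. In particular, $\zg(\ngo)$ is $J$-invariant.
\end{corollary}

\begin{proof}
Apply Proposition \ref{abelian} to $\ag=\vspan\{Y,JY\}+\ngo_1(J)$. This subspace is $J$-invariant and abelian, it commutes with $\ngo_1(J)$, and it is an ideal because it contains $[\ngo,\ngo]$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

The next statement gives $[\ggo,[\ggo,\ggo]]=0$ for the Lie algebra of $N$. Since $\Gamma\backslash N$ is a torus when $\ggo$ is abelian, it implies Theorem \ref{main}.

\begin{theorem}\label{central}
If $(\ggo,J,\ip)$ is a nilpotent SKT Lie algebra, then $\ggo_1(J)\subseteq\zg(\ggo)$.
\end{theorem}

\begin{proof}
We use induction on $\dim\ggo$, the case $\ggo=0$ being trivial. Put $\ngo=\ggo_1(J)$ and $\zg=\zg(\ngo)$. The ideal $\ngo$ is nilpotent and SKT, and it is proper by Lemma \ref{proper}. So $\ngo_1(J)\subseteq\zg$ by induction, and Corollary \ref{test} applies to $\ngo$. In particular, $\zg$ is $J$-invariant. Being the center of the ideal $\ngo$, it is also an abelian ideal of $\ggo$ which commutes with $\ggo_1(J)$. Proposition \ref{abelian} then yields
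\begin{equation}\label{incl}
[\ngo,\ngo]\subseteq\zg\subseteq\zg(\ggo).
\end{equation}
As $\zg$ is $J$-invariant, it only remains to show that $\ggo_1\subseteq\zg$.

Suppose not. Let $k\geq1$ be the largest index with $\ggo_k\not\subseteq\zg$, and choose $Y\in\ggo_k\setminus\zg$. Then $[Y,\ggo]\subseteq\zg$, so by \eqref{integ} the derivation $D=\ad(JY)$ satisfies
\begin{equation}\label{linear}
DJX-JDX=[Y,X]+J[Y,JX]\in\zg,\qquad X\in\ggo.
\end{equation}
Since $JY\in\ngo$, we have $D\ggo\subseteq\ngo$, $D\ngo\subseteq\zg$ and $D\zg=0$ by \eqref{incl}. Hence $D^2$ vanishes on $\ngo$ and takes values in $\zg\subseteq\zg(\ggo)$. For every $X\in\ggo$, the Leibniz rule and \eqref{linear} now give
\[
0=D^2[X,JX]=[D^2X,JX]+2[DX,DJX]+[X,D^2JX]=2[DX,JDX].
\]
By Corollary \ref{test}, $DX\in\zg\subseteq\zg(\ggo)$. A derivation with central values vanishes on $[\ggo,\ggo]$, so $[JY,Y]=DY=0$. Applying Corollary \ref{test} once more, we get $Y\in\zg$, a contradiction.
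\end{proof}

\begin{remark}
Theorem \ref{central} and Corollary \ref{test} together show that the center of a nilpotent SKT Lie algebra is $J$-invariant. This recovers \cite[Proposition 3.1]{EFV12}.
\end{remark}

\begin{remark}
The equation $dc=0$ was used only in \eqref{sum}, where it is enough to know that $dc(X,JX,Y,JY)\geq0$ for all $X,Y\in\ggo$. This weaker condition also passes to $J$-invariant subalgebras, and it says that $i\partial\bar\partial\omega$ is non-positive on every complex $2$-plane. Therefore Theorems \ref{main} and \ref{central} hold, with the same proof, for invariant \emph{plurinegative} metrics, that is, those with $i\partial\bar\partial\omega\le0$. See \cite{AGL22} for such metrics and for the case of six-dimensional nilmanifolds.
\end{remark}

\begin{thebibliography}{AGL22}

\bibitem[AGL22]{AGL22}
D.~Angella, V.~Guedj and C.~H.~Lu, \emph{Plurisigned hermitian metrics}, arXiv:2207.04705.

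\bibitem[AL19]{AL19}
R.~M.~Arroyo and R.~A.~Lafuente, \emph{The long-time behavior of the homogeneous pluriclosed flow}, Proc. Lond. Math. Soc. \textbf{119} (2019); arXiv:1712.02075.

\bibitem[AN22]{AN22}
R.~M.~Arroyo and M.~Nicolini, \emph{SKT structures on nilmanifolds}, Math. Z. \textbf{302} (2022); arXiv:2201.12167.

\bibitem[Bis89]{Bis89}
J.-M.~Bismut, \emph{A local index theorem for non K\"ahler manifolds}, Math. Ann. \textbf{284} (1989), 681--699.

\bibitem[EFV12]{EFV12}
N.~Enrietti, A.~Fino and L.~Vezzoni, \emph{Tamed symplectic forms and strong K\"ahler with torsion metrics}, J. Symplectic Geom. \textbf{10} (2012), 203--223.

\bibitem[FPS04]{FPS04}
A.~Fino, M.~Parton and S.~Salamon, \emph{Families of strong KT structures in six dimensions}, Comment. Math. Helv. \textbf{79} (2004), 317--340.

\bibitem[FTV21]{FTV21}
A.~Fino, N.~Tardini and L.~Vezzoni, \emph{Pluriclosed and Strominger K\"ahler-like metrics compatible with abelian complex structures}, arXiv:2102.01920.

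\bibitem[FV16]{FV16}
A.~Fino and L.~Vezzoni, \emph{On the existence of balanced and SKT metrics on nilmanifolds}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2455--2459.

\bibitem[FV19]{FV19}
A.~Fino and L.~Vezzoni, \emph{A correction to ``Tamed symplectic forms and strong K\"ahler with torsion metrics''}, J. Symplectic Geom. \textbf{17} (2019), 1079--1081.

\bibitem[FSV26]{FSV26}
E.~Fusi, J.~Stanfield and L.~Vezzoni, \emph{Long-time existence of the pluriclosed flow on some fibrations}, arXiv:2606.23540.

\bibitem[Sal01]{Sal01}
S.~M.~Salamon, \emph{Complex structures on nilpotent Lie algebras}, J. Pure Appl. Algebra \textbf{157} (2001), 311--333.

\end{thebibliography}

\end{document}
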